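\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mechanism}{Mechanism}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Exact Strong Truthfulness in Multi-Task Peer Prediction:\\ Stochastic Relevance Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-task peer prediction mechanism pays agents for unverifiable reports on i.i.d.\ tasks without knowing their prior. It is strongly truthful if truth-telling earns strictly more than every strategy profile that loses information. Schoenebeck and Yu achieved this up to an error $\epsilon$ for stochastically relevant priors on finite signal spaces, using $O(\epsilon^{-2})$ tasks when the nonzero probabilities are bounded below. They asked whether the error can be removed. Recent work of Kong implies that for a fixed number of tasks it cannot, unless signals are binary.

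We determine what is possible with a random number of tasks, and find the optimal dependence on $\epsilon$ with a fixed number.
\begin{description}
\item[Exact Truthfulness] On any standard Borel signal spaces, one mechanism with nonnegative payments and a random, finite number of tasks is exactly strongly truthful for all stochastically relevant priors with a density.
\item[Stronger Properties] On countable spaces the payments can be $0$ or $1$, and truth-telling can be made a best response among all task-dependent strategies. On uncountable spaces neither bounded payments nor this robustness is possible.
\item[Sample Complexity] On finite spaces, not both binary, the optimal fixed number of tasks for $\epsilon$-strong truthfulness is $\Theta(\epsilon^{-1/2})$. With bounded payments it is $\Theta(1/(\epsilon\log(1/\epsilon)))$.
\end{description}
\end{abstract}

\section{Introduction}
Peer prediction elicits information that cannot be checked by comparing one agent's reports with another's. In the \emph{multi-task setting}~\cite{DG}, the agents answer several similar questions, and the mechanism must work without knowing how their signals are related.

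\begin{example}[Ratings]
Alice rates films on a five-star scale, and Bob says only whether he liked each one. Each additional star from Alice makes it more likely that Bob liked the film. We want to pay them so that any blurring of the ratings, by one or both, costs both of them money. The same question arises if Alice uses a continuous slider.
\end{example}

Mechanisms are compared by their \emph{truthfulness guarantee} and their \emph{prior assumption}. The guarantee in the example is \emph{strong truthfulness}. The weakest assumption under which one can ask for it is \emph{stochastic relevance}, which says that different signals lead to different beliefs about the peer~\cite{ZC}.

Schoenebeck and Yu~\cite[Theorem 6.1]{SY} combined the two approximately. On finite spaces of sizes $n$ and $k$, their pairing mechanism turns a learning algorithm into a mechanism that is within $\epsilon$ of strongly truthful with probability $1-\delta$. Their algorithm needs $O(\alpha^{-4}\epsilon^{-2}(nk+\log\frac1\delta))$ tasks when all nonzero probabilities exceed $2\alpha$. For learnable families of continuous priors they obtain an approximate form of the weaker \emph{informed} truthfulness. They ask whether exact guarantees are possible~\cite[Sect.~7.3]{SY}. By a theorem of Kong~\cite{Kong26}, no fixed number of tasks gives an exact guarantee even in the five-star example.

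We show that once the number of tasks may be random, stochastic relevance suffices for exact strong truthfulness. The error, the failure probability, the learning hypothesis and the finiteness of the spaces can all be dropped. For a fixed number of tasks we find the optimal rate.

\paragraph{Our Techniques:}
As in~\cite{KS,SY}, we pay the $\Phi$-mutual information of the reports. This is the supremum of the expected pairing payments over a countable list of scoring functions. We take a soft maximum of their empirical values and show that, after a summable correction, its value on $m$ tasks is at least its average value on $m-1$ of them. The mutual information plus a constant is therefore a series of expectations of \emph{nonnegative} statistics. Random truncation estimates such a series without bias however slowly it converges, so no learning rate is needed.

On countable spaces we wait until a pair of reports recurs, and check whether its two occurrences were formed in the same way. Truncating this experiment with Chebyshev weights gives our fixed-sample mechanism. The matching lower bound is a quantitative form of Kong's argument of splitting and merging at an unused signal.

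\paragraph{Our Contributions:}
\begin{description}
\item[Exact Truthfulness] Theorem~\ref{thm:exact} gives an exactly strongly truthful mechanism on all standard Borel spaces. Behind it is a nonnegative unbiased estimator of $c_0+I_\Phi$, for every $\Phi$-mutual information $I_\Phi$ and an absolute constant $c_0$.
\item[Stronger Properties] The same theorem characterizes the spaces that allow bounded payments, a bounded expected number of tasks, or robustness to task-dependent strategies.
\item[Sample Complexity] Theorem~\ref{thm:rate} gives the optimal trade-off between the error, a fixed number of tasks and the size of the payments. The upper bound has no failure probability and no dependence on $\alpha$.
\end{description}

\begin{center}\small
\begin{tabular}{lllll}
\toprule
 & Signals & Priors & Strongly truthful & Tasks\\
\midrule
DMI~\cite{Kong20} & finite, $n=k$ & full rank & exactly & $2n$\\
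Pairing~\cite{SY} & finite & relevant, $\alpha$ fixed & up to $(\delta,\epsilon)$ & $O(\epsilon^{-2}(nk+\log\frac1\delta))$\\
Mechanism~\ref{m:soft} & standard Borel & relevant & exactly & any unbounded law\\
Mechanism~\ref{m:coll} & countable & relevant & exactly & mean $\le 2nk+2$\\
Mechanism~\ref{m:trunc} & finite & relevant & up to $\epsilon$ & $O(\sqrt{nk/\epsilon})$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related Work}
\paragraph{Multi-task setting}
Dasgupta and Ghosh~\cite{DG} treat positively correlated binary signals. Shnayder et al.~\cite{SAFP} obtain informed truthfulness on finite spaces, and Kong and Schoenebeck~\cite{KS} pay $\Phi$-mutual information using infinitely many tasks. Kong's DMI mechanism~\cite{Kong20} pays a multiple of the squared determinant of the report distribution. It is exact, but gives no incentive when the prior is rank deficient.

Kong~\cite{Kong26} shows that this limitation is inherent. A dependence measure that obeys the data processing inequality and is $C^1$ up to the boundary vanishes whenever a signal is unused. Item~\ref{i:fixed} of Theorem~\ref{thm:exact} is essentially contained in her two papers, and we list it to complete the picture. Her theorem concerns exact guarantees and gives no rate for approximate ones.

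\paragraph{Random numbers of tasks}
Aznag et al.~\cite{ABC} introduce estimators with bounded expected sample size to peer prediction. On finite spaces they give one for the value of information under the quadratic score. That quantity is monotone in the forecaster's strategy but not in the peer's, so it does not yield strong truthfulness. For instance, if $X,U$ are independent fair bits and $Y=(X,U)$, the value of $X$ for predicting Bob's report doubles when Bob omits $U$. The gain survives a small perturbation to a stochastically relevant prior.

Robertson~\cite{Rob} uses waiting times to pay Shannon and Pearson information exactly, on finite spaces, to a worker who can be replicated on a task. One can run his Shannon estimator in our model by waiting for Alice's report to recur. This already gives an exact mechanism on finite spaces, with payments unbounded in both directions. For finite spaces, what Theorem~\ref{thm:exact} adds is bounded payments and robustness.

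\paragraph{Task-dependent strategies}
Both~\cite{ABC} and~\cite{Rob} assume that an agent applies one fixed rule to every task, and Robertson stresses that this matters when stopping is random. Zhang and Schoenebeck~\cite{ZS} give approximate guarantees without that assumption. Frongillo~\cite{Fro} shows that under DMI, truth-telling is a best response among all task-dependent strategies when the peer uses a fixed rule. We obtain this property together with strong truthfulness for every stochastically relevant prior on countable spaces.

\paragraph{Miscellany}
Removing bias by random truncation is a standard device~\cite{RG}. Comparing a statistic with its average over subsamples, up to a summable correction, comes from work on Bernoulli factories~\cite{NP,LKPR}. Jacob and Thiery~\cite{JT} study when unbiased estimators can be nonnegative. The identity behind Mechanism~\ref{m:coll} is a discrete form of the nearest-neighbor risk formula of Cover and Hart~\cite{CH}. The use of polynomial approximation to save a logarithmic factor follows work on entropy estimation~\cite{JVHW,WY}.

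\subsection{Structure of Paper}
Sect.~\ref{sec:pre} sets up the model, and Sect.~\ref{sec:main} states the main theorems and two technical lemmas. Sects.~\ref{sec:soft}, \ref{sec:count} and~\ref{sec:fixed} construct mechanisms for general spaces, countable spaces and a fixed number of tasks. Sect.~\ref{sec:non} gives the negative results and assembles the main theorems. The longer proofs are in the appendix.

\section{Preliminaries}\label{sec:pre}
The signal spaces $\X$ and $\Y$ are standard Borel spaces with at least two points each. Such a space is countable (possibly finite) or Borel isomorphic to $[0,1)$. We write $n=|\X|$ and $k=|\Y|$. For a law $P$ on $\X\times\Y$, let $P^\otimes=P_XP_Y$ be the product of its marginals. As in~\cite{SY}, we work with the set $\Delta$ of laws that have a density $dP/dP^\otimes$. On countable spaces this is no restriction.

\subsection{Mechanism Design for Information Elicitation}
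On tasks $t=1,2,\dots$, Alice and Bob receive signals $(x_t,y_t)$ drawn i.i.d.\ from a prior $P\in\Delta$. A \defn{strategy} of Alice is a Markov kernel $\theta_A$ from $\X$ to $\X$, applied independently on each task, and likewise for Bob. Under a profile $\bth=(\theta_A,\theta_B)$ the reports $(\hat x_t,\hat y_t)$ are i.i.d.\ with a law $\bth\circ P\in\Delta$. The truth-telling profile is $\btau$.

A \defn{mechanism} reads reports task by task and may toss private coins. It stops after $T$ tasks and pays the agents. We require $T<\infty$ almost surely under every report law in $\Delta$. The mechanism does not know $P$ and asks only for signals, so it is detail-free and minimal. Alice's expected payment under the report law $Q$ is $u_A(Q)$. We state conditions for Alice and require the same for Bob.

A profile is \defn{lossless} for $P$ if each agent's signal is almost surely a measurable function of that agent's report. On finite spaces with fully supported marginals, the lossless profiles are exactly the permutation profiles.

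\begin{definition}
A mechanism is \defn{strongly truthful} for $P$ if $u_A(\bth\circ P)\le u_A(P)<\infty$ for all $\bth$, with strict inequality unless $\bth$ is lossless. It is \defn{dominantly truthful} if, for every prior and every strategy of Bob, no strategy of Alice earns more than truth-telling.
\end{definition}

We also consider a larger class of deviations. In a \defn{task-dependent strategy}, Alice sees her whole sequence of signals and chooses her sequence of reports by any randomized rule. She does not see Bob's reports or the mechanism's coins. If her deviation keeps the mechanism from stopping, she is paid $0$. A mechanism with nonnegative payments is \defn{robust} if, for every prior and every (per-task) strategy of Bob, no task-dependent strategy earns Alice more than truth-telling. When discussing robustness we let the mechanism use \emph{solo tasks}, on which only one agent receives a signal and reports.

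\subsection{Prior Assumptions}
A prior $P\in\Delta$ is \defn{stochastically relevant} if the posterior maps $x\mapsto P(\cdot\mid x)$ and $y\mapsto P(\cdot\mid y)$ are injective on Borel sets of full measure. As in~\cite{SY}, a marginal on a countable space is also required to have full support. We write $\SR$ for the set of these priors. From now on, \emph{strongly truthful} means strongly truthful for every $P\in\SR$.

\begin{remark}
The density assumption cannot be dropped. If $X=Y$ is uniform on $[0,1)$ and both agents report $2X \bmod 1$, they lose information without changing the report law. Ties with lossless profiles are also unavoidable for a mechanism that is truthful on all of $\Delta$, because decoding is a strategy profile for the prior $\bth\circ P$.
\end{remark}

Call two distinct laws $\nu_0,\nu_1$ a \emph{separating pair} if $d\nu_0/d(\nu_0+\nu_1)$ is injective on a set of full measure and, when the space is countable, both have full support. Every signal space carries such a pair. On a countable space take $\nu_1\propto f\nu_0$ with $f$ injective into $[1,2]$; on an uncountable space, do this on two points. Suppose $X$ and $Y$ are independent given a nonconstant bit, and the two conditional laws of each form a separating pair. Then their joint law is in $\SR$, since distinct signals give distinct posteriors on the bit, and hence on the peer.

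The next definition is that of~\cite{SY}, indexed by the error.

\begin{definition}\label{def:approx}
Let $\X,\Y$ be finite, and let $\mathcal M_\epsilon$ use a fixed number $S(\epsilon)$ of tasks. The family $(\mathcal M_\epsilon)$ is \defn{$\epsilon$-strongly truthful} if there is one real-valued mapping $F_A$ such that, for all $P\in\SR$ and all $\bth$,
\begin{enumerate}
\item $F_A(\bth,P)\le F_A(\btau,P)$, strictly unless $\bth$ is a permutation profile;
\item in each $\mathcal M_\epsilon$, $u_A(P)\ge F_A(\btau,P)-\epsilon$ and $u_A(\bth\circ P)\le F_A(\bth,P)$.
\end{enumerate}
\end{definition}

\subsection{Convex Analysis and \texorpdfstring{$\Phi$}{Phi}-Mutual Information}
Let $\Phi:[0,\infty)\to\mathbb R$ be continuous and convex with $\Phi(1)=0$. Write $\Phi'$ for its right derivative and $\Phi^*(b)=\sup_{a\ge0}\{ab-\Phi(a)\}$ for its conjugate. The \defn{$\Phi$-mutual information} of $Q\in\Delta$ is $I_\Phi(Q)=\E_{Q^\otimes}\Phi(r)\in[0,\infty]$, where $r=dQ/dQ^\otimes$. We write $I$, without a subscript, for the strictly convex choice $\Phi(a)=\frac{(a-1)^2}{2(a+1)}=\frac{a-3}{2}+\frac{2}{a+1}$. Thus
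\begin{equation}\label{eq:I}
I(Q)=2\,\E_{Q^\otimes}\Big[\frac1{1+r}\Big]-1\in[0,1].
\end{equation}

\section{Main Results and Technical Lemmas}\label{sec:main}

\begin{theorem}[Exact truthfulness]\label{thm:exact}
Let $\X$ and $\Y$ be any signal spaces.
\begin{enumerate}
\item\label{i:all} There is a strongly truthful mechanism with nonnegative payments. Its number of tasks can be drawn in advance from any law on $\mathbb N$ with unbounded support.
\item\label{i:bdd} There is one with bounded payments if and only if $\X$ and $\Y$ are countable.
\item\label{i:rob} There is a robust one if and only if $\X$ and $\Y$ are countable.
\item\label{i:mean} There is one with bounded payments and $\sup_Q\E_QT<\infty$ if and only if $\X$ and $\Y$ are finite.
\item\label{i:fixed} There is one with bounded payments and bounded $T$ if and only if $n=k=2$.
\end{enumerate}
The mechanisms can be taken dominantly truthful, and in items \ref{i:bdd}--\ref{i:mean} with payments in $\{0,1\}$.
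\end{theorem}

\begin{theorem}[Sample complexity]\label{thm:rate}
Let $\X,\Y$ be finite, and require the payments of $\mathcal M_\epsilon$ to be at most $B=B(\epsilon)\in[2,\infty]$ in absolute value. There is an $\epsilon$-strongly truthful family, defined for $\epsilon\le1/28$, with
\[
S(\epsilon)=O\Big(\sqrt{\frac{nk}{\epsilon}}+\frac{nk}{\epsilon\log(B/\epsilon)}\Big),
\]
where the constant is absolute. If $\max(n,k)\ge3$, then every $\epsilon$-strongly truthful family has
\[
S(\epsilon)=\Omega\Big(\frac1{\sqrt\epsilon}+\frac1{\epsilon\log(B/\epsilon)}\Big)\quad\text{as }\epsilon\to0,
\]
where the constant depends only on the mapping in Definition~\ref{def:approx}.
\end{theorem}

We use two lemmas, proved in Appendix~\ref{app:lem}. The first is the classical data processing inequality, with its equality case worked out for stochastically relevant priors. It shows that any mechanism paying $c+c'I(Q)$ in expectation, with $c'>0$, is strongly and dominantly truthful.

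\begin{lemma}[Manipulation]\label{lem:dpi}
For all $P\in\Delta$ and $\bth$, $I_\Phi(\bth\circ P)\le I_\Phi(P)$. If $\Phi$ is strictly convex, $P\in\SR$ and $I_\Phi(P)<\infty$, then equality holds only for lossless $\bth$.
\end{lemma}

The second is a countable form of the variational representation used in~\cite{SY}.

\begin{lemma}[Countably many scoring functions]\label{lem:dict}
There are measurable $K_1,K_2,\ldots:\X\times\Y\to\mathbb R$, with $K_1\equiv\Phi'(1)$ and each $K_j$ and $\Phi^*(K_j)$ bounded, such that for all $Q\in\Delta$,
\[
I_\Phi(Q)=\sup_j v_j(Q),\qquad\text{where } v_j(Q)=\E_QK_j-\E_{Q^\otimes}\Phi^*(K_j).
\]
\end{lemma}

\section{The Soft-Max Pairing Mechanism}\label{sec:soft}
The pairing payment of~\cite{SY} with scoring function $K_j$, on distinct tasks $s,t$, is
\[
h_j(s,t)=K_j(\hat x_s,\hat y_s)-\Phi^*(K_j(\hat x_s,\hat y_t)).
\]
Its mean is $v_j(Q)$, and $h_1\equiv\Phi(1)=0$. For a set $A$ of $m\ge2$ tasks, let $U_j(A)$ be the average of $h_j$ over ordered pairs of distinct tasks in $A$. Put
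\[
\beta_m=m^{1/4},\qquad J_m=\{j<m:\|h_j\|_\infty\le m^{1/8}\},\qquad
L(A)=\frac1{\beta_m}\ln\sum_{j\in J_m}2^{-j}e^{\beta_mU_j(A)}.
\]
For $m\ge3$ define
\[
\xi_m=L([m])-\frac1m\sum_{i=1}^mL([m]\setminus\{i\})+8m^{-3/2}.
\]

\begin{mechanism}[Soft-max pairing]\label{m:soft}
Privately draw $T$ from a given law on $\mathbb N$ with unbounded support. Collect reports on $T$ tasks, and pay each agent $\sum_{m=3}^T\xi_m/\Pr[T\ge m]$.
\end{mechanism}

\begin{theorem}\label{thm:soft}
The payments of Mechanism~\ref{m:soft} are nonnegative. For every $\Phi$ and every $Q\in\Delta$, their mean is $c_0+I_\Phi(Q)$, where $c_0=2^{-1/4}\ln2+8\sum_{m\ge3}m^{-3/2}$.
\end{theorem}

\begin{proof}
Fix $m\ge3$, and write $\beta=\beta_m$, $b=m^{1/8}$, $U_j=U_j([m])$ and $U_j^{i}=U_j([m]\setminus\{i\})$.

We first show that $\xi_m\ge0$ for all reports. The average of $U_j^i$ over $i$ is $U_j$. A fraction $2/m$ of the pairs contain $i$, so $|U^i_j-U_j|\le4b/m$ for $j\in J_m$. Hoeffding's lemma, applied to a uniformly random $i$, gives
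\[
\frac1m\sum_ie^{\beta U_j^i}\le e^{\beta U_j+8\beta^2b^2/m^2}.
\]
Since $\sum_j2^{-j}\le1$, the expression defining $L$ is nondecreasing in $\beta$ by H\"older's inequality. It is also nondecreasing in the index set, and $J_{m-1}\subseteq J_m$. By concavity of the logarithm,
\[
\frac1m\sum_iL([m]\setminus\{i\})\le\frac1\beta\ln\sum_{j\in J_m}2^{-j}\,\frac1m\sum_ie^{\beta U^i_j}\le L([m])+\frac{8\beta b^2}{m^2}.
\]
The last term equals $8m^{-3/2}$, so $\xi_m\ge0$.

Next we show that $\ell_m=\E L([m])$ tends to $I_\Phi(Q)$. Each $j$ lies in $J_m$ for large $m$, and then $\ell_m\ge v_j(Q)-(j\ln2)/\beta_m$. So $\liminf\ell_m\ge I_\Phi(Q)$ by Lemma~\ref{lem:dict}. In the other direction, changing one task changes $U_j$ by at most $4b/m$ when $j\in J_m$. The bounded differences inequality gives $\E e^{\beta U_j}\le e^{\beta v_j(Q)+2\beta^2b^2/m}$, and Jensen's inequality gives $\ell_m\le I_\Phi(Q)+2m^{-1/2}$.

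Finally, $T$ is independent of the reports and all terms are nonnegative. By Tonelli's theorem the expected payment is
\[
\sum_{m\ge3}\E\xi_m=\sum_{m\ge3}\big(\ell_m-\ell_{m-1}+8m^{-3/2}\big)=I_\Phi(Q)-\ell_2+8\sum_{m\ge3}m^{-3/2}.
\]
Since $J_2=\{1\}$ and $h_1\equiv0$, we have $\ell_2=-2^{-1/4}\ln2$.
\end{proof}

\begin{remark}
One may take $T$ geometric with mean $3$, but a small expected number of tasks is paid for by rare large payments. We claim no bound on the variance. Proposition~\ref{prop:uncount} shows that on uncountable spaces the payments must be unbounded.
\end{remark}

\section{Zero-One Payments on Countable Spaces}\label{sec:count}
In this section $\X$ and $\Y$ are countable.

\subsection{The Collision Mechanism}
A \emph{draw} $(\sigma,Z)$ uses two fresh tasks and a fair sign $\sigma$. If $\sigma=+1$, then $Z$ is the pair of reports on the first task. If $\sigma=-1$, then $Z$ consists of Alice's report on the first task and Bob's on the second.

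\begin{mechanism}[Collision]\label{m:coll}
Make draws $(\sigma_0,Z_0),(\sigma_1,Z_1),\dots$ until the first $H\ge1$ with $Z_H=Z_0$. Pay each agent $1$ if $\sigma_H=\sigma_0$, and $0$ otherwise.
\end{mechanism}

\begin{theorem}\label{thm:coll}
Mechanism~\ref{m:coll} stops almost surely and pays $(1+I(Q))/2$ in expectation. On finite spaces, $\E T\le2nk+2$.
\end{theorem}

\begin{proof}
Let $s=(Q+Q^\otimes)/2$ and $d=(Q-Q^\otimes)/2$. Then $\Pr[Z=z]=s(z)$, $\E[\sigma\one[Z=z]]=d(z)$, and $I(Q)=\sum_zd(z)^2/s(z)$, with sums over the support of $s$. Given $Z_0=z$, the time $H$ is geometric with mean $1/s(z)$. So $H$ is almost surely finite, $\E H\le nk$, and $T=2H+2$. By independence,
\begin{equation}\label{eq:coll}
\E\big[\sigma_0\sigma_H\one[H\le t]\big]=\sum_zd(z)^2\sum_{i=0}^{t-1}(1-s(z))^i=\sum_z\frac{d(z)^2}{s(z)}\big(1-(1-s(z))^t\big).
\end{equation}
Letting $t\to\infty$ gives $\E\sigma_0\sigma_H=I(Q)$.
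\end{proof}

\subsection{Task-Dependent Strategies}
Theorem~\ref{thm:coll} needs the reports to be i.i.d. To allow other deviations, we score each report against a later group of tasks on which Alice gave the same report. She may gain by putting unlike signals in that group. But the members of the group are scored too, and we make the group large enough that her loss on them covers the gain.

Let $w_t=t^{-1/2}-(t+1)^{-1/2}$. These weights decrease, sum to $1$, and satisfy $t^2w_t\to\infty$. Given an integer $W\ge0$ and $x\in\X$, cut the shared tasks on which Alice reports $x$ into consecutive \emph{$W$-groups}. Each group $G$ is the shortest nonempty initial segment of the remaining such tasks with
\begin{equation}\label{eq:group}
|G|\ge W^2\qquad\text{and}\qquad|G|^2w_{\max G}\ge W^3.
\end{equation}
If no segment qualifies, the remaining tasks belong to no group.

Let $q(y)$ be the probability that Bob reports $y$. A \emph{$y$-clock} is a counter that starts at $0$ and repeatedly tosses a fair coin. On heads it increases by one. On tails it gives Bob a fresh solo task, and halts if he reports $y$. Its final value has the law $\gamma_y(W)=q(y)/(1+q(y))^{W+1}$.

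\begin{mechanism}[Robust pairing]\label{m:rob}
Draw a bonus task $b$ with probability $w_b$, and choose one of two branches with equal probability.
\begin{enumerate}
\item Let $y$ be Bob's report on a fresh solo task, and let $W$ be the value of a $y$-clock. Choose $W$ distinct tasks uniformly from the $W$-group after that of $b$. Pay Alice $1$ if Bob reports $y$ on at most one of them.
\item Let $y=\hat y_b$, and let $W$ be one plus the sum of two independent $y$-clocks. Choose $W-1$ distinct tasks uniformly from the $W$-group after that of $b$. Pay Alice $1$ if Bob reports $y$ on at least one of them.
\end{enumerate}
Otherwise Alice gets $0$. This includes the case where the required group does not exist and the mechanism never stops. Bob is paid by an independent copy, on separate tasks, with the roles exchanged.
\end{mechanism}

\begin{theorem}\label{thm:rob}
Under i.i.d.\ reports with law $Q$, Mechanism~\ref{m:rob} stops almost surely and pays $(3+I(Q))/4$ in expectation. It is robust.
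\end{theorem}

The proof is in Appendix~\ref{app:rob}. The expected number of tasks of this mechanism is infinite.

\section{A Fixed Number of Tasks}\label{sec:fixed}
Now let $\X,\Y$ be finite. By~\eqref{eq:coll}, stopping the collision experiment after $t$ draws gives an error $O(nk/t)$. Combining several stopping points does better. Fix integers $a,D\ge1$, let $C_D$ be the Chebyshev polynomial of degree $D$, and set
\[
\phi(v)=\frac{1-C_D(2v-1)}{2D^2(1-v)}=\sum_{i=1}^Dc_iv^{i-1}.
\]
Since $C_D(1)=1$ and $C_D'(1)=D^2$, this is a polynomial with $\sum_ic_i=1$. On $[0,1)$ it satisfies $0\le\phi(v)\le1/(D^2(1-v))$. By the Chebyshev recurrence, the absolute values of the coefficients of $C_D(2v-1)$ sum to at most $7^D$. Each $2D^2c_i$ is a partial sum of the coefficients of the numerator, so $\sum_i|c_i|\le7^D$.

\begin{mechanism}[Truncated collision]\label{m:trunc}
Use $2aD$ tasks to make $aD$ draws, numbered from $0$. Define $H$ as in Mechanism~\ref{m:coll}, and let
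\[
V=\sigma_0\sigma_H\sum_{i=1}^Dc_i\,\one[H\le ai-1],
\]
with $H=\infty$ and $V=0$ if $Z_0$ does not recur. Pay each agent the average of $V$ over all orderings of the draws.
\end{mechanism}

\begin{theorem}\label{thm:trunc}
The payments of Mechanism~\ref{m:trunc} are at most $1+7^Dnk/a$ in absolute value, and for every $Q$,
\[
I(Q)-\frac{nk}{aD^2}\le u_A(Q)\le I(Q).
\]
\end{theorem}

\begin{proof}
Averaging over orderings does not change the mean. So by~\eqref{eq:coll},
\[
I(Q)-u_A(Q)=\sum_z\frac{d(z)^2}{s(z)}R(s(z)),\qquad R(s)=(1-s)^{a-1}\phi\big((1-s)^a\big)\ge0.
\]
From $1-(1-s)^a\ge as(1-s)^{a-1}$ we get $sR(s)\le1/(aD^2)$. Since $|d|\le s$, each of the at most $nk$ terms lies in $[0,1/(aD^2)]$.

For the payments, note that $|V|=1$ if $H\le a-1$, and $|V|\le7^D$ always. The event $H\ge a$ says that the value of the first draw is unique among the first $a$ draws. At most $nk$ of any $a$ draws have a unique value. Hence this event holds for at most a fraction $nk/a$ of the orderings.
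\end{proof}

\section{Lower Bounds and Nonexistence}\label{sec:non}
The following three propositions are proved in Appendix~\ref{app:non}.

\begin{prop}[Fixed number of tasks]\label{prop:lower}
Let $\X,\Y$ be finite with $n\ge3$, and let $(\mathcal M_\epsilon)$ be $\epsilon$-strongly truthful with payments bounded by $B=B(\epsilon)\in[2,\infty]$. There is $c>0$, depending only on $F_A$, such that for all small $\epsilon$ and $m=\max\{S(\epsilon),2\}$,
\[
\epsilon\ge\frac{c}{m\cdot\min\{m,\lceil\ln(B/\epsilon)\rceil\}}.
\]
\end{prop}

\begin{prop}[Expected number of tasks]\label{prop:mean}
Let $\X,\Y$ be countable. Consider a strongly truthful mechanism with payments in $[0,1]$ and $\bar T=\sup_Q\E_QT<\infty$. Let $\gamma$ be Alice's expected payment when the reports are one shared fair bit, minus her expected payment when they are independent fair bits. Then $\gamma>0$, $n$ is finite, and $\bar T\ge\gamma\lfloor\frac{n-3}2\rfloor$. If $u_A-I_\Phi$ is constant for some $\Phi$, then $\bar T\ge\gamma\lfloor\frac{n-1}2\rfloor\lfloor\frac{k-1}2\rfloor$.
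\end{prop}

Mechanism~\ref{m:coll} has $\gamma=1/6$. So among mechanisms that pay a $\Phi$-mutual information with a constant margin $\gamma$, its expected number of tasks is optimal up to a constant factor.

\begin{prop}[Uncountable spaces]\label{prop:uncount}
If $\X$ is uncountable, no strongly truthful mechanism has bounded payments, and none is robust.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Use Mechanism~\ref{m:trunc} with
\[
D=\min\Big\{\big\lceil\sqrt{nk/\epsilon}\,\big\rceil,\ \big\lfloor\log_{28}\tfrac{B}{2\epsilon}\big\rfloor\Big\},\qquad a=\Big\lceil\frac{nk}{\epsilon D^2}\Big\rceil,
\]
and take $F_A(\bth,P)=I(\bth\circ P)$. Lemma~\ref{lem:dpi} and Theorem~\ref{thm:trunc} give the two conditions of Definition~\ref{def:approx}. The payments are at most $1+7^DD^2\epsilon\le1+28^D\epsilon\le B$ in absolute value. The number of tasks is $2aD\le2D+2nk/(\epsilon D)$, which gives the upper bound. The lower bound is Proposition~\ref{prop:lower}, applied to an agent with at least three signals.
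\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:dpi}, Theorems~\ref{thm:soft} (with $I_\Phi=I$), \ref{thm:coll} and~\ref{thm:rob} supply the mechanisms in items \ref{i:all}--\ref{i:mean}. For $n=k=2$, the four-task DMI mechanism~\cite{Kong20} pays a positive multiple of $(\det Q)^2$, and adding a constant makes its payments nonnegative. Here every $P\in\SR$ has $\det P\ne0$, and a stochastic matrix has $|\det|\le1$ with equality only for permutations. This gives the mechanism in item~\ref{i:fixed}.

Necessity in items~\ref{i:bdd} and~\ref{i:rob} is Proposition~\ref{prop:uncount}, applied to each agent. Necessity in item~\ref{i:mean} then follows from Proposition~\ref{prop:mean} after rescaling the payments. In item~\ref{i:fixed} the spaces are therefore finite. An exact mechanism with a fixed number of tasks is an $\epsilon$-strongly truthful family with constant $S(\epsilon)$, so Theorem~\ref{thm:rate} forces $n=k=2$.
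\end{proof}

\section{Conclusion}
With a random number of tasks, stochastic relevance suffices for exact strong truthfulness on all standard Borel spaces. The cardinality of the spaces decides which further properties are available. With a fixed number of tasks, we determined the optimal dependence on the error and on the payment bound.

We have not determined the optimal dependence on $n$ and $k$ in Theorem~\ref{thm:rate}. For exact mechanisms with payments in $[0,1]$ and a constant margin, the optimal expected number of tasks lies between order $n+k$ and order $nk$. Our strong truthfulness guarantees compare per-task profiles, and robustness covers task-dependent deviations by one agent at a time.

\appendix
\section{Proofs in Sect.~\ref{sec:main}}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:dpi}]
Draw $(X,Y)\sim P^\otimes$ and apply $\bth$ to get $(\hat X,\hat Y)$, whose law is $(\bth\circ P)^\otimes$. Let $r=dP/dP^\otimes$. The density $\hat r$ of $\bth\circ P$ satisfies $\hat r(\hat X,\hat Y)=\E[r(X,Y)\mid\hat X,\hat Y]$. The inequality follows from the conditional Jensen inequality.

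If $\Phi$ is strictly convex and the two sides are equal and finite, then $r(X,Y)=\hat r(\hat X,\hat Y)$ almost surely. Conditioning on $(X,\hat X,Y)$ gives
\[
r(X,Y)=\kappa(\hat X,Y),\qquad\text{where }\kappa(\hat x,y)=\int\hat r(\hat x,\hat y)\,\theta_B(y,d\hat y).
\]
Since $Y$ is independent of $(X,\hat X)$, Fubini's theorem shows that Alice's posterior $r(X,\cdot)P_Y$ almost surely equals $\kappa(\hat X,\cdot)P_Y$. It is thus a measurable function of $\hat X$. By stochastic relevance, the posterior map is injective on a Borel set of full measure. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse~\cite[Corollary 15.2]{Kec}. So $X$ is almost surely a measurable function of $\hat X$. The same holds for Bob.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dict}]
Take successively finer finite partitions $\Pi_1,\Pi_2,\dots$ of $\X\times\Y$ that generate its $\sigma$-algebra. List all functions that are constant on the cells of some $\Pi_i$ and take values in $\{\Phi'(a):a\in\mathbb Q_{>0}\}$, starting with the constant $\Phi'(1)$. The boundedness claims hold because $\Phi^*(\Phi'(a))=a\Phi'(a)-\Phi(a)$ is finite. The Young--Fenchel inequality gives $v_j\le I_\Phi$.

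Let $r=dQ/dQ^\otimes$ and $r_i=\E_{Q^\otimes}[r\mid\Pi_i]$. If $K_j$ is constant on the cells of $\Pi_i$, then $v_j(Q)=\E_{Q^\otimes}[K_jr_i-\Phi^*(K_j)]$. By continuity, $\Phi$ is the supremum on $[0,\infty)$ of its tangents at positive rationals. Optimizing cell by cell gives $\sup_jv_j(Q)\ge\E_{Q^\otimes}\Phi(r_i)$. By martingale convergence, $r_i\to r$ almost surely. Fatou's lemma, applied to $\Phi(r_i)-\Phi'(1)(r_i-1)\ge0$, gives $\liminf_i\E_{Q^\otimes}\Phi(r_i)\ge I_\Phi(Q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rob}}\label{app:rob}
Absorb Bob's strategy into the prior $P$. We show, for every law $P$, that each task-dependent strategy earns Alice at most $(3+I(P))/4$, and that under truth-telling the mechanism stops and pays exactly this in expectation. Both claims of the theorem follow.

Condition on Alice's signals and reports. Bob's reports on the shared tasks are then independent, with laws $p_t=P(\cdot\mid x_t)$. Fix $y$ and $W$, and put $z_t=1-p_t(y)$. For a $W$-group $G$, let $e_j(G)$ be the average of $\prod_{t\in A}z_t$ over the $j$-element subsets $A\subseteq G$.

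In the first branch, $(y,W)$ has probability $q(y)\gamma_y(W)$. In the second branch, given $b$, it has probability
\[
p_b(y)\,\frac{Wq(y)^2}{(1+q(y))^{W+1}}=q(y)\gamma_y(W)\cdot Wp_b(y).
\]
So the conditional expected payment is
\begin{equation}\label{eq:robpay}
\frac12\sum_yq(y)\sum_{W\ge0}\gamma_y(W)\sum_bw_bV_b,
\end{equation}
where $V_b$ is as follows. If no group follows that of $b$, or $b$ is in no group, then $V_b=0$. Otherwise let $G$ be the following group. Then $V_b=1$ for $W\le1$, and for $W\ge2$,
\begin{align*}
V_b&=\big[We_{W-1}(G)-(W-1)e_W(G)\big]+Wp_b(y)\big[1-e_{W-1}(G)\big]\\
&=Wp_b(y)+Wz_be_{W-1}(G)-(W-1)e_W(G).
\end{align*}
We claim that
\begin{equation}\label{eq:robclaim}
\sum_bw_bV_b\le\sum_bw_b\big(Wp_b(y)+z_b^W\big).
\end{equation}
For $W\le1$ the right side is $1$, so assume $W\ge2$.

For a group $G$ of size $M$, let $\bar z$ be the mean of $z_t$ over $G$, and let $J_G=\frac1M\sum_{t\in G}z_t^W-\bar z^W\ge0$. Maclaurin's inequality gives $e_{W-1}(G)\le\bar z^{W-1}$. Now draw $W$ members of $G$ independently and uniformly. Some member is repeated with probability $\delta\le W^2/(2M)\le1/2$. Given a repetition, each draw is still uniform, so by the AM--GM inequality
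\[
\bar z^W\le(1-\delta)e_W(G)+\delta(\bar z^W+J_G).
\]
Hence $e_W(G)\ge\bar z^W-W^2J_G/M$.

Let $\Lambda(z,v)=z^W-Wzv^{W-1}+(W-1)v^W$, which is nonnegative on $[0,1]^2$ by convexity. For $b$ in the group before $G$, the two estimates give
\begin{equation}\label{eq:robloss}
Wp_b(y)+z_b^W-V_b\ge\Lambda(z_b,\bar z)-W^3J_G/M.
\end{equation}
For $b$ with no following group, the left side is at least $z_b^W=\Lambda(z_b,0)$. Multiply these bounds by $w_b$ and sum over $b$. The negative terms involving $J_G$ total at most $W^3J_G/M$. The $\Lambda$-terms of the members of $G$ share one second argument $v$, and by~\eqref{eq:group},
\[
\sum_{b\in G}w_b\Lambda(z_b,v)\ge w_{\max G}\,M\big(J_G+\Lambda(\bar z,v)\big)\ge W^3J_G/M.
\]
All sums converge absolutely, so~\eqref{eq:robclaim} follows.

Under truth-telling, almost surely every report that occurs has positive limiting frequency. Since $t^2w_t\to\infty$, every task then lies in a group and every group has a successor, so the mechanism stops. Moreover $z_t=z_b$ throughout the group after that of $b$, so~\eqref{eq:robclaim} is an equality.

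Finally, writing $p=p_b(y)$ and $q=q(y)$,
\[
\sum_W\gamma_y(W)\big(Wp+(1-p)^W\big)=\frac pq+\frac q{q+p}.
\]
Substitute into~\eqref{eq:robpay} and average over Alice's signals. With $r=dP/dP^\otimes$, her expected payment is at most $\frac12\big(1+\E_{P^\otimes}\frac1{1+r}\big)$, with equality under truth-telling. By~\eqref{eq:I} this is $(3+I(P))/4$.\qed

\section{Proofs in Sect.~\ref{sec:non}}\label{app:non}
Throughout, $u=u_A$, $(\nu_0,\nu_1)$ is a separating pair on $\Y$, and $\bar\nu=(\nu_0+\nu_1)/2$.

\subsection{Proof of Proposition~\ref{prop:lower}}
We use Bernstein's growth bound~\cite{BE}. If a polynomial $p$ of degree at most $D$ has $|p|\le1$ on $[-1,1]$, then for complex $z$,
\begin{equation}\label{eq:bern}
|p(z)|\le\max_\pm\big|z\pm\sqrt{z^2-1}\big|^D.
\end{equation}

The expected payment $u$ of $\mathcal M_\epsilon$ is a polynomial of degree at most $m$ in the report law. Since $\SR$ is dense, Definition~\ref{def:approx} gives
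\begin{equation}\label{eq:adpi}
u(\bth\circ Q)\le u(Q)+\epsilon\qquad\text{for all $Q$ and $\bth$}.
\end{equation}
The function $F_A(\btau,\cdot)$ is within $\epsilon$ of a polynomial, so it is bounded. Hence $|u|\le\Gamma$ for all $\epsilon\le1$, with $\Gamma$ depending only on $F_A$.

\paragraph{Step 1: a law at which information has positive marginal value.}
Describe a law by its rows, one measure on $\Y$ for each of Alice's signals. Only three rows will be nonzero. For $t\in[0,1/2]$ put
\[
r_t=\bar\nu-t\nu_0,\qquad Q_t=(t\nu_0,\ r_t,\ 0),\qquad g(t)=u(Q_t).
\]
Starting from $Q_{1/8}$, let Alice send her two signals to a separating pair on $\X$. This gives a prior $P_0\in\SR$. In turn $Q_0=\bth_0\circ P_0$, where Alice reports a constant. Let $\gamma=F_A(\btau,P_0)-F_A(\bth_0,P_0)>0$. For $\epsilon\le\gamma/4$,
\[
g(1/8)-g(0)\ge u(P_0)-\epsilon-F_A(\bth_0,P_0)\ge\gamma-2\epsilon\ge\gamma/2.
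\]
Fix, independently of $\epsilon$, a $C^1$ function $\psi$ on $[0,1/2]$ with $\psi(0)=0$, $\psi(1/8)<\gamma/2$, $\psi(1/4)>2\Gamma$, and $0<\kappa\le\psi'\le L$ for some constants $\kappa,L$. Then $g-\psi$ attains its maximum at some $t\in(0,1/4)$. At this point,
\begin{equation}\label{eq:touch}
g'(t)\ge\kappa,\qquad g(t')-g(t)\le L(t'-t)\quad\text{for }t'\in[t,1/2].
\end{equation}

\paragraph{Step 2: moving mass to the unused signal.}
Let $D=\min\{m,\lceil\ln(B/\epsilon)\rceil\}$, which is at least $2$ for small $\epsilon$. Let $\ell=D/(16m)$ and $\rho=\ell/D^2=1/(16mD)$. We must show $\epsilon=\Omega(\rho)$, so we may assume $\epsilon\le\rho$. Define
\[
Q(a,b)=\big(t\nu_0,\ (1-b)r_t-a\nu_0,\ br_t+a\nu_0\big),\qquad h(a,b)=u(Q(a,b))-g(t).
\]
Inequality~\eqref{eq:adpi} gives three facts. In the last two, $a,b\ge0$ and $a+b\le\ell$.
\begin{enumerate}
\item[(i)] $h(a,b)\ge-\epsilon$ whenever $Q(a,b)$ is nonnegative. Indeed, merging its last two rows gives $Q_t$.
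\item[(ii)] $|h(0,b)|\le\epsilon$ and $|h(a,0)-(g(t+a)-g(t))|\le\epsilon$. Indeed, $Q(0,b)$ and $Q(a,0)$ arise from $Q_t$ and $Q_{t+a}$ by splitting one row proportionally, which is reversible.
\item[(iii)] $h(a,b)\le\epsilon+2La$. Indeed, with $t'=t+a/(1-b)$ we have $Q(a,b)=(t\nu_0,\,(1-b)r_{t'},\,br_{t'}+(t'-t)\nu_0)$. Alice can produce this from $Q_{t'}$, so~\eqref{eq:touch} applies.
\end{enumerate}

\paragraph{Step 3: reducing the degree.}
Let $h_j$ be the homogeneous part of $h$ of degree $j$, and let $\tilde h=\sum_{j=1}^Dh_j$. We claim that $|h-\tilde h|\le\epsilon$ when $|a|+|b|\le\ell$. This is trivial if $D=m$. Otherwise, expand the $m$-fold product of $Q(a,b)$ around $Q_t$. The perturbation has $\ell_1$-norm at most $2\ell$, so for $j>D$,
\[
|h_j(a,b)|\le B\binom mj(2\ell)^j\le B(e/8)^j\le Be^{-j}.
\]
These terms sum to at most $Be^{-D}\le\epsilon$. The same bound holds for the degree-$D$ truncation of $a\mapsto g(t+a)-g(t)$.

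\paragraph{Step 4: bounding the coefficients.}
Suppose $p(s)$ has degree at most $D$ and $|p|\le1$ on $[\rho,\ell]$. The increasing affine map of $[\rho,\ell]$ onto $[-1,1]$ sends the disc $|s|\le\rho$ to within $w=16/(3D^2)$ of $-1$. By~\eqref{eq:bern}, on that disc
\[
|p|\le\big(1+w+\sqrt{w^2+2w}\big)^D\le e^{D\sqrt{2w}}<27.
\]
By Cauchy's estimate, the coefficient of $s^j$ in $p$ is at most $27\rho^{-j}$ in absolute value.

Write $h_1(a,b)=\lambda a+\mu b$. After truncation, the two polynomials in (ii) are bounded by $2\epsilon$ and $3\epsilon$. Therefore
\[
|\mu|\le54\epsilon/\rho,\qquad\lambda\ge\kappa-81\epsilon/\rho.
\]
For $\alpha\in[0,1]$, facts (i) and (iii) bound the polynomial $\tilde h(s\alpha,s(1-\alpha))/s$ by $2+2L$ on $[\rho,\ell]$. So $|h_j(\alpha,1-\alpha)|\le A\rho^{1-j}$ for $j\le D$, where $A=54(1+L)$. As a polynomial in $\alpha$, $h_j(\alpha,1-\alpha)$ has degree at most $j$. Applying~\eqref{eq:bern} at $z=2\alpha-1=-5/3$ gives
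\[
|h_j(-\tfrac13,\tfrac43)|\le3^jA\rho^{1-j}.
\]

\paragraph{Step 5: a profitable merge.}
Let $\eta=\kappa/(108A)<1/6$ and $(a,b)=\eta\rho\,(-\frac13,\frac43)$. Then $|a|+|b|\le\ell$, and $Q(a,b)$ is nonnegative because $r_t\ge\nu_0/4$. By (i) and Steps 3 and 4,
\[
-2\epsilon\le\tilde h(a,b)\le-\frac{\eta\kappa\rho}3+99\eta\epsilon+A\rho\sum_{j\ge2}(3\eta)^j\le-\frac{\eta\kappa\rho}3+17\epsilon+18A\eta^2\rho.
\]
Since $18A\eta^2=\eta\kappa/6$, we get $19\epsilon\ge\eta\kappa\rho/6$. The constants $\eta$ and $\kappa$ depend only on $F_A$.\qed

\subsection{Proof of Proposition~\ref{prop:mean}}

\begin{lemma}\label{lem:rare}
Let payments lie in $[0,1]$. Let $A_1,\dots,A_r$ be disjoint sets of report pairs with $Q(A_i)=p_i>0$. Suppose that for each $i$ there are laws $Q_i^+,Q_i^-$ that agree with $Q$ outside $A_i$, average to $Q$, and satisfy $u(Q_i^\pm)\ge u(Q)+\gamma p_i$. Then
\[
\gamma r\le\Big(1+\sum_{i<j}p_j/p_i\Big)\E_QT.
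\]
\end{lemma}

\begin{proof}
Choose a fair sign once and then sample i.i.d.\ from $Q_i^\pm$. This sequence can be coupled with an i.i.d.\ sequence from $Q$ so that the two agree before the second visit to $A_i$. Hence $\gamma p_i$ is at most the probability under $Q$ that this visit occurs by time $T$.

Call $i$ \emph{open} at time $t$ if exactly one earlier task lies in $A_i$. The event $\{T\ge t\}$ is determined before task $t$, so the probability above equals $p_i\,\E\sum_{t\le T}\one[i\text{ is open at }t]$. Divide by $p_i$ and sum over $i$. The number of open indices is at most one plus the number of open pairs, so
\[
\gamma r\le\E T+\sum_{i<j}\E\sum_{t\le T}\one[i\text{ and }j\text{ are open at }t].
\]
The pair $i<j$ contributes only if $A_j$ is visited by time $T$, which has probability at most $p_j\E T$. After the first such visit, $i$ is open for at most $1/p_i$ steps in expectation.
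\end{proof}

A task-by-task coupling gives $|u(Q)-u(Q')|\le\bar T\,d_{TV}(Q,Q')$. The set $\SR$ is dense in total variation by Baire's theorem, since it is defined by countably many open dense conditions. So $u(\bth\circ Q)\le u(Q)$ for all $Q$ and $\bth$. In particular, $u$ is constant on product laws. From a shared fair bit the agents can produce a prior in $\SR$ by using separating pairs, and that prior earns strictly more than a product law. Thus $\gamma>0$.

Let $r\ge1$ satisfy $3+2r\le n$. Let $g(t)$ be the value of $u$ when Bob reports a fair bit, and Alice reports the same bit with probability $t$ and a blank otherwise. The function $g$ is Lipschitz and $g(1)-g(0)=\gamma$, so $g'(t)\ge\gamma$ at some $t\in(0,1)$. Form $Q$ by splitting $r$ pairs of new symbols off the blank. Pair $i$ has total mass $p_i=\eta^i$, divided equally. Let $A_i$ be the event that Alice reports in pair $i$, and let $Q_i^\pm$ make this pair reveal the bit, under its two possible labelings. Splitting is reversible, so $u(Q)=g(t)$ and $u(Q_i^\pm)=g(t+p_i)$. Lemma~\ref{lem:rare} with $\eta\to0$ gives $\bar T\ge\gamma r$. This proves the first bound and shows that $n$ is finite. By symmetry, so is $k$.

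For the second bound, let $n'=\lfloor\frac{n-1}2\rfloor$ and $k'=\lfloor\frac{k-1}2\rfloor$, and assume both are positive. Let $Q$ be a product law in which Alice has $n'$ equally divided pairs of symbols, of masses $\eta^i$, and Bob has $k'$ such pairs, of masses $\eta^{n'j}$. Each agent's remaining mass is on one further symbol. The $n'k'$ blocks of size $2\times2$ have masses that are distinct powers of $\eta$. Moving a block of mass $p$ onto its diagonal or its antidiagonal preserves the marginals, and raises $I_\Phi$ by $p(\Phi(0)+\Phi(2))/2=\gamma p$. Order the blocks by decreasing mass and apply Lemma~\ref{lem:rare} with $\eta\to0$.\qed

\subsection{Proof of Proposition~\ref{prop:uncount}}
Identify $\X$ with $[0,1)$, and for an integer $N$ divide it into $N$ equal \emph{cells}. For $c\in(0,1]$, let $P_c\in\SR$ be the prior in which $X$ is uniform and $Y$ has conditional law $\bar\nu+c(x-\frac12)(\nu_1-\nu_0)$. Bob is truthful throughout. If Alice applies a Borel bijection $\pi$, then $\pi\circ P_c\in\SR$, and she can pass between the two priors in either direction. So strong truthfulness gives
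\begin{equation}\label{eq:relabel}
u(\pi\circ P_c)=u(P_c).
\end{equation}

\paragraph{Bounded payments.}
Rescale the payments to lie in $[0,1]$. Let $\pi$ permute the cells uniformly at random and rotate each cell by an independent uniform amount. Suppose Alice's first $t$ signals lie in distinct cells. Whatever their values, their images are then i.i.d.\ uniform conditioned on lying in distinct cells. So, averaged over $\pi$, the first $t$ report pairs are within $t^2/N$ in total variation of an i.i.d.\ sample from $P_1^\otimes$. By~\eqref{eq:relabel},
\[
u(P_1)\le u(P_1^\otimes)+\Pr\nolimits_{P_1^\otimes}[T>t]+t^2/N.
\]
Let $N\to\infty$ and then $t\to\infty$. We get $u(P_1)\le u(P_1^\otimes)$, which contradicts strong truthfulness.

\paragraph{Robustness.}
Bob's solo reports have law $\bar\nu$ under every prior considered, so we count them among the mechanism's coins. We treat Alice's solo tasks as shared tasks on which Bob's report is ignored. Let $Z\ge0$ be Alice's payment. Work under $P_{1/2}$, and write $u_0=u(P_{1/2})$ and $p(x)=\bar\nu+\frac12(x-\frac12)(\nu_1-\nu_0)$. Then $p(x)\le3p(x')$ for all $x,x'\in[0,1)$.

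Fix $t$, and call the first $t$ tasks the \emph{head} and the others the \emph{tail}. Given head signals $x=(x_1,\dots,x_t)$, let $x_i'=x_i+j_i/N\bmod1$, with the $j_i$ independent and uniform in $\{0,\dots,N-1\}$. If these $2t$ points lie in distinct cells, let $\pi$ exchange the cells of $x_i$ and $x_i'$ by translation, for each $i$. Otherwise let $\pi$ be the identity. Consider three task-dependent strategies:
\begin{itemize}
\item[$\mathsf A$:] apply $\pi$ on all tasks;
\item[$\mathsf B$:] tell the truth on the head and apply $\pi$ on the tail;
\item[$\mathsf C$:] report independent uniform points on the head and tell the truth on the tail.
\end{itemize}

We first show that $\E_{\mathsf C}Z\ge u_0$. By~\eqref{eq:relabel}, each of the finitely many possible values of $\pi$ earns $u_0$ when used as a fixed strategy. Conditionally on almost every $x$, it must then earn the same as truth-telling. Otherwise, choosing the better of the two according to $x$ would violate robustness. Hence $\E_{\mathsf A}Z=u_0$. Robustness also gives $\E_{\mathsf B}Z\le u_0$.

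The pair $(x,x')$ is exchangeable, and $\pi$ is symmetric in it. After exchanging $x$ and $x'$, the reports under $\mathsf A$ differ from those under $\mathsf B$ only in that Bob's head reports have laws $p(x_i')$ in place of $p(x_i)$, and only when $\pi$ is not the identity. So the law of all reports under $\mathsf A$ is at most $3^t$ times their law under $\mathsf B$. With $Z_s=\min(Z,s)\one[T\le s]$, it follows that
\[
u_0=\E_{\mathsf A}Z_s+\E_{\mathsf A}(Z-Z_s)\le\E_{\mathsf A}Z_s+3^t\big(u_0-\E_{\mathsf B}Z_s\big).
\]
The map $\pi$ moves a set of measure at most $2t/N$, and $\E[p(x_i)\mid x_i']$ is within $O(1/N)$ of $\bar\nu$. So as $N\to\infty$, the laws of the first $s$ report pairs under $\mathsf A$ and $\mathsf B$ converge in total variation to those under $\mathsf C$ and truth-telling, respectively. Therefore $u_0\le\E_{\mathsf C}Z_s+3^t(u_0-\E_{\btau}Z_s)$. Letting $s\to\infty$ gives $\E_{\mathsf C}Z\ge u_0$.

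Now let $V(\hat x,x)$ be the expected payment when Alice reports $\hat x$ on the head, Bob's head reports have laws $p(x_i)$, and the tail is truthful. We have $\int V(x,x)\,dx=u_0<\infty$, and the laws $p(x)$ are within a factor $3$ of one another. So for almost every $\hat x$, the function $V(\hat x,\cdot)$ is finite and affine in each coordinate. Robustness gives $V(\hat x,x)\le V(x,x)$ for almost all $(\hat x,x)$. Since $\iint V=\E_{\mathsf C}Z\ge u_0$, equality holds almost everywhere. Thus, for almost every $\hat x$, $V(\hat x,\cdot)$ is one and the same multi-affine polynomial $V_0$, and $V_0(\frac12,\dots,\frac12)=\int V_0=u_0$.

Under $P_1$ the posterior at $x$ is $p(2x-\frac12)$, with $p$ extended affinely. If the head reports are drawn from $P_1$ and the tail reports from $P_{1/2}$, the expected payment is therefore
\[
\int V_0\big(2x_1-\tfrac12,\dots,2x_t-\tfrac12\big)\,dx=V_0\big(\tfrac12,\dots,\tfrac12\big)=u_0.
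\]
Since $Z\ge0$, this gives $\E_{P_1}[Z\one[T\le t]]\le u_0$. Letting $t\to\infty$ yields $u(P_1)\le u(P_{1/2})$. But Alice obtains $P_{1/2}$ from $P_1$ by replacing her signal, with probability $1/2$, by an independent uniform point. That strategy is not lossless, which contradicts strong truthfulness.\qed

\end{document}
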